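\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Ramanujan's Double Bessel Series]{Ramanujan's Double Bessel Series: the Exponent $3/10$ for Almost Every $\theta$, and the Exact Domain of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two identities on page 335 of Ramanujan's lost notebook embed the circle and divisor problems in a family depending on a parameter $\theta$. We use them to prove that, for almost every $\theta$, the error term in this family is $O(x^{3/10+\eps})$. We also show that the identities hold in every monotone order of summation, including the three orders treated separately in earlier work. For their extensions to weighted divisor sums with a complex exponent $s$, the exact ranges of validity in this sense are $-\frac12<\Re s<\frac32$ for the sine identity and $|\Re s|<\frac12$ for the cosine identity. This answers a question of Berndt, Dixit, Roy, and Zaharescu. The ranges come from a necessary and sufficient condition for the convergence of a general double series in two complex variables.
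\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\Delta(x)$ and $P(x)$ be the error terms in the Dirichlet divisor problem and the Gauss circle problem. Both are conjectured to be $O(x^{1/4+\eps})$ for each $\eps>0$. The exponent $\frac14$ cannot be lowered; see Y.~Lamzouri \cite{lam} for recent $\Omega$-theorems. M.~N.~Huxley \cite{hux} obtained the exponent $\frac{131}{416}=0.3149\dots$, and X.~Li and X.~Yang \cite{ly} obtained $0.3144\dots$. A further bound for the circle problem is announced in \cite{cgzz}.

Ramanujan \cite[p.~335]{lnb} introduced a parameter into these problems. Write $e(y)=e^{2\pi iy}$. Let $F(y)=\lfloor y\rfloor$ for $y\notin\mathbb Z$, and let $F(y)=y-\frac12$ for $y\in\mathbb Z$. For $x>0$ and $0<\theta<1$, put
\begin{equation}\label{Ddef}
\Delta(x,\theta):=\sum_{k=1}^{\infty}F\Big(\frac xk\Big)e(k\theta)+x\log(1-e(\theta)).
\end{equation}
The sum here is the summatory function of $\sum_{k\mid n}e(k\theta)$. The imaginary part of $\Delta(x,\frac14)$ is essentially $\frac14P(x)$, and $\Delta(x,\frac12)$ is essentially $2\Delta(x/2)-\Delta(x)$. Ramanujan expressed the real and imaginary parts of \eqref{Ddef} as double series of Bessel functions. He may have intended to use $\theta$ in estimating the error terms, but B.~C.~Berndt, M.~Fassina, S.~Kim, and A.~Zaharescu \cite{bfkz} observed that his divisor identity had not yet led to an $O$-theorem. Our first result is such a theorem.

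\begin{theorem}\label{ae}
For almost every $\theta\in(0,1)$ and every $\eps>0$, as $x\to\infty$,
\begin{equation*}
\Delta(x,\theta)=O_{\theta,\eps}\big(x^{3/10+\eps}\big).
\end{equation*}
\end{theorem}

Averaging a lattice point error over a parameter goes back to D.~G.~Kendall \cite{ken}. A mean square bound for each fixed $x$ does not suffice here, because one set of $\theta$ must serve for all $x$. We use the large values method of G.~Hal\'asz and H.~L.~Montgomery, as D.~R.~Heath-Brown \cite{hb} did for the zeta function and A.~Ivi\'c \cite{ivic} did for $\Delta(x)$, but in the two variables $x$ and $\theta$ together. Theorem \ref{ae} falls short of the conjectured exponent $\frac14$. It also says nothing about a prescribed $\theta$, and so it does not improve the bounds for $\Delta(x)$ and $P(x)$.

Ramanujan's series converge only conditionally, and each order of summation has so far needed its own proof. Berndt and Zaharescu \cite{bz} proved the sine identity with Ramanujan's order reversed. Berndt, Kim, and Zaharescu proved both identities with the terms arranged by the product of the indices \cite{bkz2}, and the sine identity in Ramanujan's order \cite{bkz13}. The cosine identity in that order is due to Berndt, J.~Li, and Zaharescu \cite{blz}. Berndt, A.~Dixit, A.~Roy, and Zaharescu \cite{bdrz} inserted a factor $k^{-s}$, $|\Re s|<\frac12$, into both identities. They arranged the terms by the product of the indices, and asked whether iterated series could be used instead.

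We treat all of these orders at once. A \emph{weight of parity} $\beta\in\{0,1\}$ is a function $b:\mathbb R\to\mathbb C$ of period $1$, not identically zero, which is supported on finitely many classes modulo $1$ and satisfies $b(-\nu)=(-1)^\beta b(\nu)$. We set
\begin{equation*}
\widehat b(k):=\sum_{0<\nu\le1}b(\nu)e(k\nu),\qquad
\gamma(b):=\begin{cases}\frac12,&\text{if }\widehat b(0)\ne0,\\ 0,&\text{if }\widehat b(0)=0.\end{cases}
\end{equation*}
Given weights $a$ and $b$, let $\mathcal P$ be the set of pairs $(\mu,\nu)$ of positive numbers with $a(\mu)b(\nu)\ne0$, and let $Q_R=\mathcal P\cap(0,R]^2$. A finite set $D\subset\mathcal P$ is a \emph{staircase} if it contains $\mathcal P\cap((0,\mu]\times(0,\nu])$ whenever it contains $(\mu,\nu)$. A series indexed by $\mathcal P$ \emph{converges in every monotone order} to $S$ if its sums over the staircases $D\supset Q_R$ tend to $S$, uniformly in $D$, as $R\to\infty$. Such a series converges to $S$ by rectangles, by the regions $\mu\nu\le N$, and as an iterated series in either order (Lemma \ref{orders}).

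Let $s$ be complex with real part $\sigma$. With the usual notation for Bessel functions, define
\begin{align*}
G_0(z)&:=\sin\Big(\frac{\pi s}2\Big)J_{1-s}(z)-\cos\Big(\frac{\pi s}2\Big)\Big(Y_{1-s}(z)+\frac2\pi K_{1-s}(z)\Big),\\
G_1(z)&:=\cos\Big(\frac{\pi s}2\Big)J_{1-s}(z)+\sin\Big(\frac{\pi s}2\Big)\Big(Y_{1-s}(z)+\frac2\pi K_{1-s}(z)\Big).
\end{align*}

\begin{theorem}\label{ident}
Let $x>0$, and let $b$ be a weight of parity $\beta$ which vanishes on $\mathbb Z$. Put $c(k)=i^{-\beta}\widehat b(k)$, and let $\mathcal L(s)$ be the entire continuation of $\sum_{k\ge1}c(k)k^{-s}$. If $-\frac12<\sigma<\frac32-2\gamma(b)$, then
\begin{multline}\label{main}
\sum_{k=1}^\infty F\Big(\frac xk\Big)\frac{c(k)}{k^s}=x\mathcal L(1+s)-\frac12\mathcal L(s)\\
+\sum_{m=1}^\infty\sum_{\nu>0}\frac{b(\nu)}m\Big(\frac{mx}\nu\Big)^{(1-s)/2}G_\beta\big(4\pi\sqrt{m\nu x}\big),
\end{multline}
where the double series converges in every monotone order. For no other $s$ does it converge in this sense. If $s=0$, its sums over $Q_R$ are bounded uniformly in $R$ and for $x$ in any compact subset of $(0,\infty)$.
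\end{theorem}

For
\begin{equation}\label{ramb}
b=\tfrac12\big(\mathbf 1_{\theta+\mathbb Z}+(-1)^\beta\mathbf 1_{-\theta+\mathbb Z}\big),
\end{equation}
we have $c(k)=\cos(2\pi k\theta)$ if $\beta=0$, and $c(k)=\sin(2\pi k\theta)$ if $\beta=1$. Then \eqref{main} gives the two identities of \cite{bdrz}, and Ramanujan's are the case $s=0$.

The assertions on convergence are instances of the following theorem.

\begin{theorem}\label{domain}
Let $x>0$, and let $a$ and $b$ be weights of parities $\alpha$ and $\beta$. Put $\omega=\frac\pi4+\frac\pi2(\alpha+\beta)$. Let $\Phi$ be continuous on $(0,\infty)$, and suppose that, for some constants $c_\pm$,
\begin{equation}\label{Phi}
\Phi(z)=\cos(z-\omega)+\frac{c_+e^{iz}+c_-e^{-iz}}z+O(z^{-2}),\qquad z\to\infty.
\end{equation}
Then the series
\begin{equation}\label{Z}
\sum_{(\mu,\nu)\in\mathcal P}\frac{a(\mu)b(\nu)}{\mu^u\nu^v}\Phi\big(4\pi\sqrt{\mu\nu x}\big)
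\end{equation}
converges in every monotone order if and only if
\begin{equation*}
\delta:=\min\{\Re u-\gamma(a),\ \Re v-\gamma(b),\ \Re(u+v)-1\}>0.
\end{equation*}
In that case its sum over a staircase $D\supset Q_R$, $R\ge2$, differs from the full sum by $O(R^{-\delta}\log R)$, locally uniformly in $u$ and $v$.
\end{theorem}

The closest earlier result is in \cite{bfkz}, and builds on \cite{bkz13,blz}. In our normalization, it gives convergence of Bessel series of this type in an iterated order when $\Re u>\frac12$, $\Re v>\frac12$, and $\Re(u+v)>\frac{19}{13}$, with $\frac43$ in place of $\frac{19}{13}$ if $x\notin\mathbb Z$. That region already contains the exponents arising from $|\sigma|<\frac12$. Our treatment of the terms far from the diagonal follows the same idea as theirs. Near the diagonal we evaluate the rows asymptotically, and this is what gives the sharp condition.

Section \ref{prelim} collects the standard results that we need. Theorems \ref{domain} and \ref{ident} are proved in Sections \ref{pdomain} and \ref{pident}, and some consequences are recorded in Section \ref{special}. In Section \ref{pae}, we deduce Theorem \ref{ae} from a correlation estimate, which is proved in Section \ref{pker}.

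\section{Preliminary Results}\label{prelim}

We use freely the first and second derivative tests for exponential integrals and sums \cite[Chapters 4, 5]{titch}, and the exponent pair $(\frac16,\frac23)$ \cite{gk}. Applying \cite[Lemmas 4.2, 4.7]{titch} to each class modulo $1$ in the support of $b$ gives the following form of van der Corput's summation formula.

\begin{lemma}\label{vdc}
Let $b$ be a weight, and let $k_1\le k_2$ be integers. Let $f$ be real on a bounded interval $I$, with $f'$ continuous and monotone, and $k_1-\frac12\le f'\le k_2+\frac12$. Then
\begin{equation*}
\sum_{\nu\in I}b(\nu)e(f(\nu))=\sum_{k=k_1}^{k_2}\widehat b(k)\int_Ie(f(\nu)-k\nu)\,d\nu+O_{b,k_1,k_2}(1).
\end{equation*}
\end{lemma}

\begin{lemma}\label{orders}
If a series converges to $S$ in every monotone order, then it converges to $S$ by rectangles, by the regions $\mu\nu\le N$, and as an iterated series in either order.
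\end{lemma}

\begin{proof}
The first two families of regions cut out staircases. If $M\le R\le N<N'$, then $\mathcal P\cap((0,M]\times(N,N'])$ is the difference of two staircases containing $Q_R$. By Cauchy's criterion, the sum of the rows $\mu\le M$ converges, and so each row converges. Now let $N\to\infty$ and then $M\to\infty$ in the sum over $(0,M]\times(0,N]$. Columns are treated in the same way.
\end{proof}

We need the Hal\'asz--Montgomery inequality in E.~Bombieri's form \cite[Chapter 1]{mont}. For vectors $\xi$ and $\psi_r$ in an inner product space,
\begin{equation}\label{HM}
\sum_r|\langle\xi,\psi_r\rangle|^2\le\|\xi\|^2\max_r\sum_{r'}|\langle\psi_r,\psi_{r'}\rangle|.
\end{equation}

Finally, we record some facts about Bessel functions. Their asymptotic expansions \cite[\S\S10.17, 10.40]{nist} show that
\begin{equation}\label{PhiG}
\Phi(z)=(\pi z/2)^{1/2}G_\beta(z)
\end{equation}
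satisfies \eqref{Phi} with $\omega=\frac\pi4+\frac\pi2\beta$, locally uniformly in $s$. For $z>0$ and $|\Re\lambda|<1$, we have \cite[(10.9.8), (10.32.7)]{nist}
\begin{equation}\label{ms}
\begin{aligned}
\int_0^\infty\sin(z\cosh\xi)\cosh\lambda\xi\,d\xi&=\tfrac\pi2\big(\cos(\tfrac{\pi\lambda}2)J_\lambda(z)-\sin(\tfrac{\pi\lambda}2)Y_\lambda(z)\big),\\
\int_0^\infty\cos(z\cosh\xi)\cosh\lambda\xi\,d\xi&=-\tfrac\pi2\big(\sin(\tfrac{\pi\lambda}2)J_\lambda(z)+\cos(\tfrac{\pi\lambda}2)Y_\lambda(z)\big),\\
\int_0^\infty\sin(z\sinh\xi)\sinh\lambda\xi\,d\xi&=\sin(\tfrac{\pi\lambda}2)K_\lambda(z),\\
\int_0^\infty\cos(z\sinh\xi)\cosh\lambda\xi\,d\xi&=\cos(\tfrac{\pi\lambda}2)K_\lambda(z).
\end{aligned}
\end{equation}

\section{Proof of Theorem \ref{domain}}\label{pdomain}

In this section a subscript $0$ denotes a real part.

\subsection{Sufficiency}
Assume that $\delta>0$. Let $D\supset Q_R$ be a staircase, and put $E=D\setminus Q_R$. By Cauchy's criterion, it suffices to show that the sum of \eqref{Z} over $E$ is $O(R^{-\delta}\log R)$.

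The error term in \eqref{Phi} contributes $O(R^{-\min(u_0,v_0)})$. The other terms lead to
\begin{equation*}
X^\pm(p,q):=\sum_{(\mu,\nu)\in E}\frac{a(\mu)b(\nu)}{\mu^p\nu^q}e\big(\pm2\sqrt{x\mu\nu}\big),
\end{equation*}
with $(p,q)=(u,v)$ or $(u+\frac12,v+\frac12)$. Row $\mu$ of $E$ is given by $U(\mu)<\nu\le V(\mu)$, where $U(\mu)=R$ for $\mu\le R$, $U(\mu)=0$ otherwise, and $V$ is non-increasing. The columns have a similar description. Fix an integer $H\ge2x$, and divide $E$ into three parts according to the size of
\begin{equation*}
\kappa:=\frac{\partial}{\partial\nu}\,2\sqrt{x\mu\nu}=\sqrt{x\mu/\nu}.
\end{equation*}

First let $\kappa\le\frac12$. Here $\nu\gg\max(\mu,R)$. By Lemma \ref{vdc} with $k_1=k_2=0$ and the first derivative test, the sum of $b(\nu)e(\pm2\sqrt{x\mu\nu})$ over the part of a row in $[N,2N]$ is $O((N/\mu)^{\gamma(b)})$. We apply partial summation and add the dyadic ranges, using $q_0>\gamma(b)$. This part of $X^\pm(p,q)$ is therefore
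\begin{equation*}
\ll\sum_\mu\mu^{-p_0-\gamma(b)}\max(\mu,R)^{\gamma(b)-q_0}\ll\big(R^{\gamma(b)-q_0}+R^{1-p_0-q_0}\big)\log R\ll R^{-\delta}\log R.
\end{equation*}

If $\kappa\ge H+\frac12$, then the derivative of the phase with respect to $\mu$ is $x/\kappa\le\frac12$. The same argument, applied to the columns, gives the same bound.

It remains to treat $\frac12<\kappa<H+\frac12$, where $\mu\asymp\nu\gg R$. Put $y=x\mu$. Row $\mu$ now runs over
\begin{equation*}
I_\mu:=(U(\mu),V(\mu)]\cap\big(y(H+\tfrac12)^{-2},4y\big),
\end{equation*}
and we consider only those $\mu$ for which $I_\mu$ is not empty. Lemma \ref{vdc} and partial summation give
\begin{equation*}
\sum_{\nu\in I_\mu}\frac{b(\nu)}{\nu^q}e(2\sqrt{y\nu})=\sum_{k=1}^H\widehat b(k)\int_{I_\mu}\nu^{-q}e(2\sqrt{y\nu}-k\nu)\,d\nu+O(\mu^{-q_0}).
\end{equation*}
With $\nu=w^2$ and $w_k=\sqrt y/k$, the $k$th integral is
\begin{equation*}
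2e(y/k)\int w^{1-2q}e\big(-k(w-w_k)^2\big)\,dw.
\end{equation*}
Write $w^{1-2q}=w_k^{1-2q}+(w-w_k)\rho(w)$. The maximum and total variation of $\rho$ on the range of integration are $O(\mu^{-q_0})$, so one integration by parts bounds its contribution by $O(\mu^{-q_0})$. What remains is a Fresnel integral. Hence the $k$th integral equals
\begin{equation}\label{fres}
\sqrt2\,k^{2q-3/2}y^{1/2-q}e\Big(\frac yk-\frac18\Big)\mathbf 1_{I_\mu}\Big(\frac y{k^2}\Big)
+O\bigg(\sum_{\nu^*}\frac{\mu^{1/2-q_0}}{1+|\sqrt{\nu^*}-w_k|}\bigg),
\end{equation}
where $\nu^*$ runs over $U(\mu)$, $V(\mu)$, $y(H+\frac12)^{-2}$, and $4y$.

Since $U$ and $V$ are non-increasing, each of the four differences $\sqrt{\nu^*}-w_k$ is monotone in $\mu$, and changes by $\gg M^{-1/2}$ between consecutive values of $\mu\in[M,2M]$. Thus
\begin{equation*}
\sum_{M\le\mu\le2M}\frac1{1+|\sqrt{\nu^*}-w_k|}\ll M^{1/2}\log(M+2).
\end{equation*}
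The errors therefore contribute $O(R^{1-p_0-q_0}\log R)$ in all. The same monotonicity shows that the $\mu$ with $x\mu/k^2\in I_\mu$ form a block $\Lambda_k$ of consecutive values, all $\gg R$. The other sign is treated in the same way, and so
\begin{multline}\label{Xpm}
X^\pm(p,q)=\sqrt2\,x^{1/2-q}\sum_{k=1}^Hk^{2q-3/2}\widehat b(\pm k)\sum_{\mu\in\Lambda_k}a(\mu)\mu^{1/2-p-q}e\Big(\pm\Big(\frac{x\mu}k-\frac18\Big)\Big)\\
+O(R^{-\delta}\log R).
\end{multline}

For $(p,q)=(u+\frac12,v+\frac12)$, the main term in \eqref{Xpm} is trivially $O(R^{1/2-u_0-v_0})$. For $(p,q)=(u,v)$, we need only the combination $\frac12(e^{-i\omega}X^++e^{i\omega}X^-)$. Since $\widehat b(-k)=(-1)^\beta\widehat b(k)$, its main term is
\begin{equation}\label{res}
\sqrt2\,x^{1/2-v}\sum_{k=1}^Hk^{2v-3/2}i^{-\beta}\widehat b(k)\sum_{\mu\in\Lambda_k}\mu^{1/2-u-v}a(\mu)\sin\Big(\frac{2\pi x\mu}k-\frac{\pi\alpha}2\Big).
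\end{equation}
The partial sums of $a(\mu)\sin(2\pi x\mu/k-\pi\alpha/2)$ are bounded. Indeed, if $x/k\notin\mathbb Z$, they are combinations of geometric sums. If $x/k\in\mathbb Z$, the summand is odd and has period $1$, so it sums to zero over a period. By partial summation, \eqref{res} is $O(R^{1/2-u_0-v_0})$. This proves sufficiency.

\textbf{Remark.} All of these estimates are locally uniform in $u$ and $v$. They depend on $\Phi$ only through the constants in \eqref{Phi} and bounds for $\Phi$ on compact sets. Except for the last estimate of \eqref{res}, they are also locally uniform in $x$.

\subsection{Necessity}
Suppose that \eqref{Z} converges in every monotone order. Then its sums over $D'\setminus D$, for staircases $D'\supset D\supset Q_R$, tend uniformly to $0$ as $R\to\infty$. Let $(\mu_1,\nu_1)$ be the least element of $\mathcal P$.

Any segment of the column $\nu=\nu_1$ beyond $Q_R$ is such a difference. Put $C=4\pi\sqrt{x\nu_1}$, and let $M\to\infty$ through values with $C\sqrt M-\omega\in2\pi\mathbb Z$. A single term with $M\le\mu<M+1$ has size $\asymp M^{-u_0}$, so $u_0>0$. On $I=[M,M+\sqrt M/C]$ we have $\cos(C\sqrt\mu-\omega)\ge\cos\frac12$. The sum over this segment is
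\begin{equation*}
b(\nu_1)\nu_1^{-v}M^{-u}\Big(\widehat a(0)\int_I\cos(C\sqrt\mu-\omega)\,d\mu+O(1)\Big).
\end{equation*}
If $\widehat a(0)\ne0$, this has size $\asymp M^{1/2-u_0}$. Hence $u_0>\gamma(a)$, and by symmetry $v_0>\gamma(b)$.

Next consider the points $(\mu_1+j,\nu_1+n-j)$ with $n/4\le j\le n/2$. Each is maximal in the staircase that they generate together with $Q_{n/8}$. Deleting any subset of them therefore leaves a staircase, and so the sum of the absolute values of the corresponding terms tends to $0$ as $n\to\infty$. Let $z_j$ be the arguments of $\Phi$ at these points. As a function of $j$, $z_j$ has second derivative of size $\asymp1/n$. The second derivative test gives
\begin{equation*}
\sum_j|\Phi(z_j)|\ge\sum_j\cos^2(z_j-\omega)+O(1)=\frac n8+O(\sqrt n).
\end{equation*}
Thus $n^{1-u_0-v_0}\to0$, and the proof is complete.

\section{Proof of Theorem \ref{ident}}\label{pident}

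With $\Phi$ as in \eqref{PhiG}, the general term of the double series in \eqref{main} is
\begin{equation}\label{term}
\frac{x^{1/4-s/2}}{\pi\sqrt2}\,\frac{b(\nu)}{m^{3/4+s/2}\nu^{3/4-s/2}}\,\Phi\big(4\pi\sqrt{m\nu x}\big).
\end{equation}
Theorem \ref{domain}, with $a=\mathbf 1_{\mathbb Z}$, gives the stated strip of convergence. By the remark in Section \ref{pdomain}, the sum is analytic in that strip. If $s=0$, the inner sum in \eqref{res} is $\sum_{m\in\Lambda_k}m^{-1}\sin(2\pi mx/k)$, which is bounded by an absolute constant. The same remark then gives the assertion of boundedness.

By analytic continuation, it now suffices to prove \eqref{main} for $0<\sigma<\frac12$. We first sum a single row.

\begin{lemma}\label{row}
If $w>0$ and $0<\sigma<\frac12$, then
\begin{equation*}
\sum_{\nu>0}b(\nu)\Big(\frac w\nu\Big)^{(1-s)/2}G_\beta(4\pi\sqrt{w\nu})=\frac1\pi\sum_{k=1}^\infty\frac{c(k)}{k^s}\sin\frac{2\pi w}k.
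\end{equation*}
\end{lemma}

\begin{proof}
The function $g(y)=y^{-s}\sin(2\pi w/y)$ is integrable on $(0,\infty)$. Put $z=4\pi\sqrt{w\nu}$ and $y=(w/\nu)^{1/2}e^\xi$. Then $2\sin(2\pi w/y)\cos(2\pi\nu y-\pi\beta/2)$ equals $\sin(z\cosh\xi)-\sin(z\sinh\xi)$ if $\beta=0$, and $\cos(z\sinh\xi)-\cos(z\cosh\xi)$ if $\beta=1$. We combine $\xi$ with $-\xi$ and use \eqref{ms} with $\lambda=1-s$ to obtain
\begin{equation}\label{ft}
\int_0^\infty g(y)\cos\Big(2\pi\nu y-\frac{\pi\beta}2\Big)dy=\frac\pi2\Big(\frac w\nu\Big)^{(1-s)/2}G_\beta(z).
\end{equation}
For $h>0$, let $p_h(y)=h/(\pi(h^2+y^2))$. The Poisson summation formula gives
\begin{equation*}
2\sum_{\nu>0}b(\nu)e^{-2\pi h\nu}\cos\Big(2\pi\nu y-\frac{\pi\beta}2\Big)=\sum_{k\in\mathbb Z}c(k)p_h(y-k).
\end{equation*}
Integrate against $g$, and let $h\to0$. The series on the left-hand side of the lemma converges, by Theorem \ref{domain} and Lemma \ref{orders}. So, by \eqref{ft} and Abel's theorem, the integral on the left tends to $\pi$ times that series. The integral on the right is
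\begin{equation*}
c(0)\int_0^{1/2}g(y)p_h(y)\,dy+\sum_{k=1}^\infty c(k)\int_{k-1/2}^{k+1/2}g(y)p_h(y-k)\,dy+O(h).
\end{equation*}
Since $\int_0^yg\ll y^{2-\sigma}$, integration by parts shows that the first term is $O(h^{1-\sigma})$. Since $g(y)\ll y^{-1-\sigma}$, the second tends to $\sum_{k\ge1}c(k)g(k)$ by dominated convergence.
\end{proof}

For $0<r\le1$, let $\Psi_r(y)=\sum_{m\ge1}r^m\sin(2\pi my)/(\pi m)$. Then $F(y)=y-\frac12+\Psi_1(y)$ for all $y$. Because $b$ vanishes on $\mathbb Z$, the partial sums of $c(k)$ are bounded, and $\sum c(k)k^{-s}$ converges. Hence
\begin{equation*}
\sum_{k=1}^\infty F\Big(\frac xk\Big)\frac{c(k)}{k^s}=x\mathcal L(1+s)-\frac12\mathcal L(s)+\sum_{k=1}^\infty\frac{c(k)}{k^s}\Psi_1\Big(\frac xk\Big).
\end{equation*}
For $r<1$, $\Psi_r$ is the convolution of $\Psi_1$ with the Poisson kernel of the circle. The sequences $\Psi_r(x/k)$ are therefore bounded and of bounded variation, uniformly in $r$. By Abel's test, the last series equals
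\begin{equation*}
\lim_{r\to1^-}\sum_{k=1}^\infty\frac{c(k)}{k^s}\Psi_r\Big(\frac xk\Big)
=\lim_{r\to1^-}\sum_{m=1}^\infty\frac{r^m}{\pi m}\sum_{k=1}^\infty\frac{c(k)}{k^s}\sin\frac{2\pi mx}k,
\end{equation*}
where the interchange is justified by absolute convergence. By Lemma \ref{row}, this is the Abel sum of the iterated series in \eqref{main}. That series converges by Lemma \ref{orders}, and \eqref{main} follows.

\section{Special Cases of Theorems \ref{ident} and \ref{domain}}\label{special}

Let $\chi$ be a primitive character modulo $q>1$, with $\chi(-1)=(-1)^\beta$ and Gauss sum $\tau(\chi)$. Put $\sigma_s(\chi,n)=\sum_{d\mid n}\chi(d)d^s$. For the weight given by $b(h/q)=\bar\chi(h)$, $h\in\mathbb Z$, we have $\widehat b(k)=\tau(\bar\chi)\chi(k)$ and $\gamma(b)=0$. Arranging the terms of \eqref{main} by the size of $m\nu$ gives a formula that was treated in \cite{bdrz} for $|\sigma|<\frac12$.

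\begin{corollary}
For $x>0$ and $-\frac12<\sigma<\frac32$,
\begin{multline*}
\sideset{}{'}\sum_{n\le x}\sigma_{-s}(\chi,n)=xL(1+s,\chi)-\frac12L(s,\chi)\\
+\frac{i^\beta(qx)^{(1-s)/2}}{\tau(\bar\chi)}\sum_{n=1}^\infty\frac{\sigma_s(\bar\chi,n)}{n^{(1+s)/2}}G_\beta\Big(4\pi\sqrt{\frac{nx}q}\Big),
\end{multline*}
where the prime means that a term with $n=x$ is halved.
\end{corollary}

If instead we take $a=b=\mathbf 1_{\mathbb Z}$ in Theorem \ref{domain}, we find that
\begin{equation*}
\sum_{m,n\ge1}\frac1m\Big(\frac{mx}n\Big)^{(1-s)/2}G_0\big(4\pi\sqrt{mnx}\big)
\end{equation*}
converges in every monotone order exactly when $|\sigma|<\frac12$. Arranged by the size of $mn$, this is A.~Oppenheim's series \cite{opp} for the error term in the extended divisor problem, and Vorono\"{\i}'s series when $s=0$. Both formulas therefore remain true in every monotone order.

\section{Proof of Theorem \ref{ae}}\label{pae}

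Fix $0<\eps<\frac1{100}$ and $0<\theta_0<\frac12$. We consider only $\theta\in[\theta_0,1-\theta_0]$, and implied constants may depend on $\eps$ and $\theta_0$. Let $T$ be a large power of $2$, and suppose that $t=2\sqrt x$ lies in $[T,2T]$.

\subsection{Reduction to exponential sums}
Put $\mathcal E(t)=x^{-1/4}\Delta(x,\theta)$ and $h=T^{-2/5}$. Let $\phi$ be a real, even, smooth function supported in $[-1,1]$, with integral $1$ and Fourier transform $\widehat\phi$. Changing $t$ by at most $h$ changes $x$ by $O(T^{3/5})$. The divisor bound and the trivial estimate $\Delta(x,\theta)\ll x\log x$ give
\begin{equation*}
\mathcal E(t)=\int\mathcal E(t+hy)\phi(y)\,dy+O(T^{1/10+\eps}).
\end{equation*}
Insert Theorem \ref{ident} with $s=0$ and the two weights \eqref{ramb}. In \eqref{term} we may replace $\Phi(z)$ by $\cos(z-\omega)$, since the error is absolutely convergent. Bounded convergence permits termwise integration, which inserts the factor $\widehat\phi(h\sqrt{m\nu})$. After a smooth dyadic partition in $m$ and $\nu$, we obtain
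\begin{equation}\label{red}
\mathcal E(t)\ll T^{1/10+\eps}+\sum_{M,N}(MN)^{-3/4}\big(|S(t,\theta)|+|S(t,1-\theta)|\big),
\end{equation}
where
\begin{equation*}
S(t,\theta):=\sum_{m,n\in\mathbb Z}w\Big(\frac mM,\frac{n+\theta}N\Big)e\big(t\sqrt{m(n+\theta)}\big).
\end{equation*}
Here $M\ge1$ and $N\gg1$ are powers of $2$. The real function $w$ depends on $M$, $N$, and $T$, but it is supported in $[\frac12,2]^2$ and each of its derivatives is $O(1)$. By the rapid decay of $\widehat\phi$, we need only keep those $M,N$ for which
\begin{equation*}
L:=MN\le T^{4/5+\eps}.
\end{equation*}

Fix such $M$ and $N$, and put
\begin{equation*}
V=L^{3/4}T^{1/10+2\eps},\qquad Z=L^{1/2}T^{1/5},\qquad R=\frac{L^2}{V^2},\qquad\Theta=T\sqrt{\frac MN}.
\end{equation*}
Let $\mathcal B$ be the set of $\theta\in[\theta_0,1-\theta_0]$ such that $|S(t,\theta)|>V$ for some $t\in[T,2T]$. We shall prove that
\begin{equation}\label{goal}
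\operatorname{meas}\mathcal B\ll T^{-5\eps}.
\end{equation}
There are $O(\log^2T)$ pairs $M,N$. So \eqref{red}, \eqref{goal}, and the Borel--Cantelli lemma show that $\mathcal E(t)\ll_\theta t^{1/10+3\eps}$ for almost every $\theta$. Letting $\eps$ and $\theta_0$ tend to $0$ through sequences then gives Theorem \ref{ae}.

We may assume that $\mathcal B$ is not empty. Since $S\ll L$, this implies that $R\gg1$ and $L\gg T^{2/5}$. By the exponent pair $(\frac16,\frac23)$, the terms of $S$ with any one value of $n$ contribute
\begin{equation}\label{one}
\ll(TL^{1/2})^{1/6}M^{1/2}\ll T^{1/6}L^{7/12}\ll VT^{-2\eps}.
\end{equation}
In particular, we may assume that $N\ge4$.

\subsection{A correlation estimate}
For $t,t'\in[T,2T]$ and $\theta,\theta'\in[0,1]$, define
\begin{equation}\label{gAB}
g(n)=t\sqrt{n+\theta}-t'\sqrt{n+\theta'},\qquad A=|t-t'|L^{1/2},\qquad B=\Theta|\theta-\theta'|.
\end{equation}

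\begin{lemma}\label{ker}
Let $W$ be smooth and supported in $[\frac M2,2M]\times[\frac N4,2N]$, with $\partial_m^i\partial_n^jW\ll_{i,j}M^{-i}N^{-j}$. If $B\ge T^{2\eps}$, then
\begin{multline*}
\sum_{m,n\in\mathbb Z}W(m,n)e\big(\sqrt m\,g(n)\big)=\sum_{n\in\mathbb Z}\int W(m,n)e\big(\sqrt m\,g(n)\big)\,dm\\
+O\Big(T^{2\eps}\big(A^{1/2}+B+L^{3/4}\big)+\min\big(N,LB^{-1/2}\big)\Big).
\end{multline*}
\end{lemma}

The proof is given in Section \ref{pker}. Repeated integration by parts shows that the sum of the integrals in the lemma is $O(1+M|\mathcal N|)$, where
\begin{equation*}
\mathcal N:=\big\{n\in\mathbb Z\cap[N/4,2N]:\ \sqrt M|g(n)|\le T^\eps\big\}.
\end{equation*}
The derivative of $g(n)/\sqrt{n+\theta'}$ has constant sign and size $\asymp T|\theta-\theta'|N^{-2}$. Hence, for $n,n_0\in[N/4,2N]$,
\begin{equation}\label{diam}
\sqrt M\max(|g(n)|,|g(n_0)|)\le2T^\eps\quad\Longrightarrow\quad|n-n_0|\ll T^\eps N/B.
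\end{equation}

\subsection{Counting the large values}
Choose a maximal set of points $\theta_r\in\mathcal B$ at mutual distances at least $T^{2\eps}/\Theta$. For each of them choose $t_r$ with $|S(t_r,\theta_r)|>V$. Cover $[T,2T]\times[0,1]$ by boxes with sides $Z^2L^{-1/2}$ and $Z/\Theta$. Since $Z^2L^{-1/2}\le T$ and $Z\ll T^\eps\Theta$, this takes $O(T^{1+\eps}L^{1/2}\Theta Z^{-3})$ boxes. We claim that each box contains $O(R^2)$ of the points $(t_r,\theta_r)$. Granting this, we have
\begin{equation*}
\operatorname{meas}\mathcal B\ll T^{1+3\eps}L^{1/2}R^2Z^{-3}=T^{-5\eps},
\end{equation*}
which is \eqref{goal}.

Fix a box, and let $J$ be the number of points in it. Let $\psi_r$ be the vector of the terms of $S(t_r,\theta_r)$. Let $\xi$ be the indicator function of the lattice points in $[\frac M2,2M]\times[\frac N4,2N]$. By \eqref{HM},
\begin{equation}\label{HM2}
JV^2\ll L\Big(L+\max_r\sum_{r'\ne r}|\langle\psi_r,\psi_{r'}\rangle|\Big).
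\end{equation}
For $r\ne r'$, the quantities \eqref{gAB} satisfy $A\le Z^2$ and $T^{2\eps}\le B\le Z$. Also, $L^{3/4}\le T^\eps Z$. Lemma \ref{ker} therefore gives, with the obvious notation,
\begin{equation}\label{gram}
\langle\psi_r,\psi_{r'}\rangle\ll T^{3\eps}Z+\min\big(N,LB_{rr'}^{-1/2}\big)+M|\mathcal N_{rr'}|.
\end{equation}
Since $V^2=T^{4\eps}LZ$, the contribution of $T^{3\eps}Z$ to \eqref{HM2} can be absorbed into the left-hand side. Note also that $B_{rr'}\ge jT^{2\eps}$ when $\theta_{r'}$ is the $j$th point on either side of $\theta_r$.

\medskip
\textbf{Case (i):} $M\le N$. Here $M\le Z$, and \eqref{diam} gives
\begin{equation*}
M|\mathcal N_{rr'}|\ll M+T^\eps L/B_{rr'}\ll Z+LB_{rr'}^{-1/2}.
\end{equation*}
Since $\sum_{r'\ne r}B_{rr'}^{-1/2}\ll J^{1/2}$, we find that $JV^2\ll L^2J^{1/2}$, that is, $J\ll R^2$.

\medskip
\textbf{Case (ii):} $M>N$. Now $N\le Z$, so only the last term in \eqref{gram} needs attention. Fix $r$ and $n_0$, and let $\mathcal C$ be the set of $r'$ in the box with $n_0\in\mathcal N_{rr'}$. We first show that $|\mathcal C|\ll R$.

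For $r'\in\mathcal C$, let $\psi^*_{r'}$ be $\psi_{r'}$ with the entries having $n=n_0$ set equal to $0$. By \eqref{one}, $|\langle\xi,\psi^*_{r'}\rangle|>V/2$. If $r',r''\in\mathcal C$ are distinct, their function $g$ satisfies $\sqrt M|g(n_0)|\le2T^\eps$. The function $W(m,n_0)e(\sqrt m\,g(n_0))$ then has total variation $O(T^\eps)$, so its sum over $m$ differs from its integral by $O(T^\eps)$. We may thus remove $n=n_0$ from both sides of Lemma \ref{ker}. With \eqref{diam}, this gives
\begin{equation*}
\langle\psi^*_{r'},\psi^*_{r''}\rangle\ll T^{3\eps}Z+M\big|\mathcal N_{r'r''}\setminus\{n_0\}\big|\ll T^{3\eps}Z+T^\eps L/B_{r'r''}.
\end{equation*}
The last term sums over $r''\ne r'$ to $O(L)$. Hence \eqref{HM} yields $|\mathcal C|V^2\ll L^2$, as required.

Summing over the $O(N)$ values of $n_0$, we obtain $\sum_{r'\ne r}M|\mathcal N_{rr'}|\ll LR$. Now \eqref{HM2} gives $JV^2\ll L^2R$, so again $J\ll R^2$. This proves the claim, and with it Theorem \ref{ae}.

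\section{Proof of Lemma \ref{ker}}\label{pker}

Put $f(m,n)=\sqrt m\,g(n)$, and regard $m$ and $n$ as real variables. From
\begin{equation}\label{split}
g(n)=(t-t')\sqrt{n+\theta'}+\frac{t(\theta-\theta')}{\sqrt{n+\theta}+\sqrt{n+\theta'}}
\end{equation}
we see that
\begin{equation}\label{fder}
\partial_m^i\partial_n^jf\ll(A+B)M^{-i}N^{-j}.
\end{equation}
The key point is that $g^2$ is nearly linear. Direct differentiation gives
\begin{align}
(g^2)'&=(t-t')^2-tt'\frac{(\sqrt{n+\theta}-\sqrt{n+\theta'})^2}{\sqrt{(n+\theta)(n+\theta')}}=(t-t')^2+O\Big(\frac{B^2}L\Big),\label{g1}\\
(g^2)''&=\frac{tt'(\theta-\theta')^2}{2((n+\theta)(n+\theta'))^{3/2}}\asymp\frac{B^2}{LN}.\label{g2}
\end{align}
Moreover, $g'$ has at most one zero.

By Poisson summation, the difference between the two sums in the lemma is
\begin{equation*}
\sum_{j\ne0}\sum_{k\in\mathbb Z}I(j,k),\qquad I(j,k):=\iint W(m,n)e\big(f(m,n)-jm-kn\big)\,dm\,dn.
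\end{equation*}
Let $j\ne0$. Put $m=My^2$, and let $\widehat U(\eta,n)$ be the Fourier transform in $y$ of the function $2yW(My^2,n)$, $y>0$. Completing the square gives
\begin{equation}\label{Ijk}
I(j,k)=\Big(\frac M{|j|}\Big)^{1/2}\int\Omega\Big(\frac{g(n)}{2j\sqrt M},n\Big)e\Big(\frac{g(n)^2}{4j}-kn\Big)\,dn,
\end{equation}
where
\begin{equation*}
\Omega(y,n):=\frac{e(-\frac18\operatorname{sgn}j)}{\sqrt2}\int\widehat U(\eta,n)e\Big(\eta y+\frac{\eta^2}{4jM}\Big)\,d\eta.
\end{equation*}
Since $|j|M\ge1$, we have $\partial_y^i\partial_n^l\Omega\ll(1+y^2)^{-1}N^{-l}$. As $g$ has at most two intervals of monotonicity, the amplitude in \eqref{Ijk} has maximum and total variation $O(1)$. The trivial estimate, and the second derivative test with \eqref{g2}, now give
\begin{equation}\label{Ibd}
I(j,k)\ll\min\big(N(M/|j|)^{1/2},\ L/B\big).
\end{equation}
Let $C$ be a sufficiently large constant.

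\medskip
\textbf{Case (i):} $A>CB$. By \eqref{split}, $|f_m|\asymp A/M$ and $|f_n|\asymp A/N$. Since $A\ge T^{2\eps}$, repeated integration by parts using \eqref{fder} shows that the pairs $(j,k)$ outside a range
\begin{equation}\label{range}
|j|\asymp A/M,\qquad|k|\asymp A/N
\end{equation}
contribute $O(1)$ in all. If this range contains a pair of integers, then $jk\ne0$ and $A\gg\max(M,N)\ge L^{1/2}$.

In the range \eqref{range}, the $i$th derivative of the amplitude in \eqref{Ijk} is $O(N^{-i})$. By \eqref{g1} and \eqref{g2}, the phase $\varphi$ there satisfies
\begin{equation*}
N\varphi'=\frac N{4j}\big((t-t')^2-4jk\big)+O\Big(\frac{B^2}A\Big),\qquad N^i\varphi^{(i)}\ll\frac{B^2}A\quad(i\ge2).
\end{equation*}
As $N/|j|\asymp L/A$, repeated integration by parts shows that the pairs which do not satisfy
\begin{equation*}
|(t-t')^2-4jk|\le T^\eps(A+B^2)/L
\end{equation*}
also contribute $O(1)$. By the divisor bound, $O(T^{2\eps}(1+(A+B^2)/L))$ pairs remain. By \eqref{Ibd}, each contributes $O(L(A+B^2)^{-1/2})$. Their total is
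\begin{equation*}
\ll T^{2\eps}\big(LA^{-1/2}+(A+B^2)^{1/2}\big)\ll T^{2\eps}\big(L^{3/4}+A^{1/2}+B\big).
\end{equation*}

\medskip
\textbf{Case (ii):} $A\le CB$. By \eqref{fder} and repeated integration by parts, the pairs outside a range $|j|\ll B/M$, $|k|\ll B/N$ contribute $O(1)$. This range contains $O(B^2/L)$ pairs with $jk\ne0$, and by \eqref{Ibd} they contribute $O(B)$. It contains $O(B/M)$ pairs with $j\ne0$ and $k=0$, and these contribute $O(N)$.

It remains to show that the terms with $k=0$ are also $O(LB^{-1/2})$ in total. By Poisson summation in $m$,
\begin{equation}\label{kzero}
\sum_{j\ne0}I(j,0)=\sum_{m\in\mathbb Z}\int We(f)\,dn-\iint We(f)\,dm\,dn.
\end{equation}
By \eqref{g2},
\begin{equation*}
f_n^2+ff_{nn}=\tfrac12m(g^2)''\asymp B^2/N^2.
\end{equation*}
Since $f\ll B$, it follows that $N|f_n|+N^2|f_{nn}|\gg B$ throughout the support of $W$. In view of \eqref{fder}, for each $m$ the range of $n$ splits into $O(1)$ intervals, on each of which either $|f_n|\gg B/N$ or $|f_{nn}|\gg B/N^2$. Integration by parts on intervals of the first kind, and the second derivative test on the others, give $\int We(f)\,dn\ll NB^{-1/2}$. Thus \eqref{kzero} is $O(LB^{-1/2})$, and the lemma is proved.

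\end{document}
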